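\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Spikes and curves in the plasma problem]{Singular limits of the planar plasma problem without integral bounds: spikes and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\eps\to0$ for nonnegative solutions of $-\eps^2\Delta v=[v-1]_+^p$, $p>1$, in planar domains, with no assumption on their masses. Under Dirichlet conditions there are two possibilities. Either the solutions consist of finitely many simple Dancer--Yan spikes, all with the same quantized mass, or they concentrate on finitely many analytic arcs determined by a holomorphic quadratic differential. The second case occurs if and only if the domain is not simply connected. This removes the three integral hypotheses from the classification of Bartolucci, Jevnikar, Wei and Wu, and proves in every domain their conjecture on Type II spikes. We also give a local classification which needs no boundary condition.
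\end{abstract}
\maketitle

\section{Introduction}

Fix $p>1$ and a bounded domain $\om\subset\R^2$ of class $C^{2,\beta}$. A standard model for a plasma at equilibrium in a Tokamak asks for a function ${\rm v}$, constant on $\p\om$, such that $-\Delta{\rm v}=[{\rm v}]_+^p$ and the total current $\int_\om[{\rm v}]_+^p$ has a given value $I>0$. Solutions exist for every $I$ \cite{BB}. With $I=\lambda^{p/(p-1)}$ and ${\rm v}=\lambda^{1/(p-1)}(\alpha+\lambda\psi)$ the problem becomes
\begin{equation}\tag{$P_\lambda$}\label{P}
-\Delta\psi=[\alpha+\lambda\psi]_+^p\ \text{ in }\om,\qquad \psi=0\ \text{ on }\p\om,\qquad \int_\om[\alpha+\lambda\psi]_+^p=1,
\end{equation}
in the unknowns $(\alpha,\psi)$. For $\alpha<0$, the substitution $v=\lambda\psi/|\alpha|$, $\eps^{-2}=|\alpha|^{p-1}\lambda$ reduces the study of large currents to that of sequences of classical solutions of
\begin{equation}\label{eq}
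-\eps_n^2\Delta v_n=[v_n-1]_+^p,\qquad v_n\ge0\quad\text{in }\om,\qquad \eps_n\to0 .
\end{equation}
The set $\om_{n,+}=\{v_n>1\}$ is the plasma region. Solutions whose plasma region shrinks to points have been studied in \cite{CF,CPY} for $p=1$, in \cite{FW,BJW} in higher dimension, and in \cite{DY,Liu} in the present setting.

Let $\phi$ be the positive solution of $-\Delta\phi=\phi^p$ in $B_1$ with $\phi=0$ on $\p B_1$, and put $I_k=\int_{B_1}\phi^k$. Let $w^*$ be equal to $\phi$ in $B_1$ and to $\phi'(1)\log|y|$ outside, and set $w^*_\kappa(y)=\kappa w^*(\kappa^{\frac{p-1}2}y)$ for $\kappa>0$. The Dancer--Yan parameters $s_n\to0$ and $\theta_n\to\infty$ are defined by
\[
s_n^2=\eps_n^2\theta_n^{p-1},\qquad \theta_n=\frac{I_p}{2\pi}\log\frac1{\sqrt\pi s_n},\qquad\text{so that}\qquad \theta_n=(1+o(1))\frac{I_p}{2\pi}\log\frac1{\eps_n}.
\]
A sequence $x_n$ of local maximum points of $v_n$ is a \emph{spike of weight $\kappa>0$} if
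\[
\theta_n\big(v_n(x_n+s_n\,\cdot)-1\big)\to w_\kappa^*\quad\text{in }C^2_{\rm loc}(\R^2).
\]
Its \emph{core} is the component of $\om_{n,+}$ containing $x_n$. The core lies between two concentric disks of radii $(1+o(1))\kappa^{-\frac{p-1}2}s_n$. The model solution of Dancer and Yan has weight $1$.

Put $M_n=\eps_n^{-2}\int_\om[v_n-1]_+^p$. Bartolucci, Jevnikar, Wei and Wu \cite{BJWW} analyzed \eqref{eq} under the hypotheses
\[
\text{(H1)}\quad \eps_n^{-2}\int_\om[v_n-1]_+^{p-1}\le C,\qquad\quad\text{(H2)}\quad\theta_nM_n\le C,\qquad\quad\text{(NV)}\quad\theta_nM_n\ge c>0 .
\]
Under (H1) and (H2) they found three possible behaviors at a maximum point in $\om_{n,+}$. Their Type I spikes are the spikes just defined, with $t_\infty^{-2/(p-1)}=\kappa$ in their notation. Type II spikes have the same shape but weight tending to zero. For Fading spikes, $[v_n-1]_+=O(\eps_n^{2/(p-1)})$ in a fixed disk. Adding (NV) and the Dirichlet condition, they proved that $v_n$ consists of finitely many spikes of Types I and II, with undetermined weights and possibly clustering. They asked whether (H2) can be dropped and whether the two types can cluster together. They also conjectured that on convex domains, under (H1), one cannot have $\theta_nM_n\to0$. The entire solutions that (H1) is meant to exclude are studied in \cite{BJWW2}.

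We assume none of the three hypotheses. Write $\p=\p_z$. We call $U$ a \emph{stationary potential} if it is locally Lipschitz and superharmonic, $(\p U)^2$ agrees a.e. with a holomorphic function $Q_U$, the set $\Gamma_U=\supp\Delta U$ is a locally finite (possibly empty) union of analytic arcs on each of which $U$ is constant, and
\[
-\Delta U=4|Q_U|^{1/2}\,\mathcal H^1|_{\Gamma_U}.
\]
Our first result is local.

\begin{theorem}\label{T1}
Let $v_n$ solve \eqref{eq} in any connected open set $\om\subset\R^2$. Along a subsequence, $v_n\to V$ in $W^{1,q}_{\rm loc}(\om)$ for all $q<2$, where $V$ is a stationary potential and $0\le V\le1$. If $x_n\to x^*\in\om$ and $v_n(x_n)\ge1$, then $x^*\in\Gamma_V\cup\{Q_V=0\}$ and
\begin{itemize}
\item[(i)] either $V(x^*)<1$; then, along a further subsequence, there are $\delta>0$ and a spike $x_n'=x_n+O(s_n)$ of weight $1-V(x^*)$ whose core is the whole of $\om_{n,+}\cap B_{\delta/\theta_n}(x_n')$;
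\item[(ii)] or $V(x^*)=1$; then $\theta_n(v_n(x_n)-1)\to0$.
\end{itemize}
\end{theorem}

In particular $\limsup\theta_n\sup_K[v_n-1]_+\le\phi(0)$ on every compact set $K$, and the model solution shows that this is sharp. If (H1) or (H2) holds, then $M_n\to0$ locally, so $V$ is harmonic and either $V<1$ or $V\equiv1$. In that case Type I spikes never coexist with Type II or Fading ones. Even without these hypotheses, a Fading spike forces $V$ to be harmonic near a point where $V=1$, hence $Q_V\equiv0$ and $V\equiv1$.

For the Dirichlet problem, let $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y)$ be the Green function, and let
\[
\mathcal H_N(q_1,\dots,q_N)=\sum_iH(q_i,q_i)+\sum_{i\ne l}G(q_i,q_l).
\]

\begin{theorem}\label{T2}
Let $\om$ be a bounded $C^{2,\beta}$ domain with $g\ge0$ holes, and let $v_n\not\equiv0$ solve \eqref{eq} with $v_n=0$ on $\p\om$. Then the sets $\om_{n,+}$ stay in a compact subset of $\om$, and $(I_p-o(1))/\theta_n\le M_n\le C$. Along a subsequence one of the following holds.
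\begin{itemize}
\item[(A)] {\rm[Finitely many spikes]} $\om_{n,+}$ consists of the cores of $N\ge1$ spikes of weight $1$. They converge to distinct points $a_1,\dots,a_N$ which form a critical point of $\mathcal H_N$. Moreover
\[
\theta_nM_n\to NI_p,\qquad \eps_n^{-2}\int_\om[v_n-1]_+^{p-1}\to NI_{p-1},
\]
and $\theta_nv_n\to I_p\sum_jG(\cdot,a_j)$ in $C^1_{\rm loc}(\overline\om\setminus\{a_1,\dots,a_N\})$.
\item[(B)] {\rm[Concentration on curves]} The quantities in {\rm(H1)} and {\rm(H2)} both tend to $+\infty$, and $v_n/M_n\to U$ in $W^{1,q}_0(\om)$ for $q<2$. Here $U$ is a stationary potential, $-\Delta U$ is a probability measure, $\Gamma_U$ is compact, and $Q_U$ has exactly $2g-2$ zeros, counted with multiplicity. Every point of $\Gamma_U$ is a limit of points of $\om_{n,+}$, and every such limit lies in $\Gamma_U\cup\{Q_U=0\}$. Theorem \ref{T1} applies with $V=(\lim M_n)U$.

If in addition $M_n\to0$, then $\om_{n,+}$ consists of $N_n=(1+o(1))\theta_nM_n/I_p$ cores of spikes of weight $1$, at mutual distances at least $c/N_n$.
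\end{itemize}
Sequences satisfying {\rm(B)} exist if and only if $\om$ is not simply connected.
\end{theorem}

Thus (NV) always holds, which proves the conjecture of \cite{BJWW} in every domain. Each of (H1), (H2) is equivalent to (B) not occurring, and both are automatic in simply connected domains. Under either of them there are no Type II spikes and no clusters, and the $p$-mass is quantized. (The clustered solutions of \cite{DY} belong, as far as we know, to the Lazer--McKenna problem, where the threshold is not constant.) Fading spikes never occur. On the other hand, in case (B) every weight in $(0,1]$ does occur, and so do Type II spikes; see Proposition \ref{annulus}.

We finally return to the plasma problem, where \cite[Theorem 1.3]{BJWW} needed three assumptions on $(\alpha_n,\psi_n)$.

\begin{theorem}\label{T3}
Let $(\alpha_n,\psi_n)$ be any solutions of \eqref{P} with $\lambda=\lambda_n\to\infty$. Then $\alpha_n\le-c\lambda_n$ for large $n$, and Theorem \ref{T2} applies to $v_n=\lambda_n\psi_n/|\alpha_n|$. In case {\rm(A)},
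\[
\psi_n\to\frac1N\sum_{j=1}^NG(\cdot,a_j),\qquad |\alpha_n|=(1+o(1))\frac{p}{4\pi N}\lambda_n\log\lambda_n,
\]
and the cores have radii $(1+o(1))(NI_p)^{\frac{p-1}2}\lambda_n^{-p/2}$. In case {\rm(B)}, $\psi_n\to U$ and $|\alpha_n|=o(\lambda_n\log\lambda_n)$.

If $\om$ is simply connected, only {\rm(A)} occurs and $N\le C(\om,p)$. If $\om$ is smooth and convex, then $N=1$ and \eqref{P} has exactly one solution for all large $\lambda$.
\end{theorem}

The factor $p$ in the formula for $\alpha_n$ corrects the factor $p-1$ printed in \cite[Theorem 1.3(i)]{BJWW}. The last sentence of the theorem combines our classification with results of \cite{GT,CF2,CYZ}.

The main step is a bound, linear in the radius, for the mass of small disks (Proposition \ref{morrey}). We obtain it from the Hopf differential and the weak $(1,1)$ estimate for the Beurling transform. It shows that the mass is bounded at scale $1/\theta_n$, and at that scale a Pohozaev identity leaves room for only one spike at each concentration point.

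Several ingredients have precedents. Holomorphic differentials were used in planar blow up analysis by Nagasaki and Suzuki \cite{NS}. Stationary potentials arise in Ginzburg--Landau theory \cite{SS} and as potentials of critical measures \cite{MR}; their local structure is described in \cite{MR,Rod}. For the Liouville and Lane--Emden equations, mass bounds in simply connected domains are due to Battaglia \cite{Bat}. Concentration on curves for the Liouville equation is studied in \cite{KPRV}, and simplicity of blow up under an oscillation bound goes back to Y.Y. Li \cite{Li}. Lemma \ref{sup} is in the spirit of Kamburov and Sirakov \cite{KS}.

\subsection{Open problems}
At points where $V=1$ we show that the height is $o(1/\theta_n)$, but we do not classify the microscopic profiles. An annulus carries both Type II spikes and radial solutions with ring-shaped plasma, and the periodic solutions of \cite{BJWW2} should appear as well. We also do not determine which potentials $U$ are attained when $g\ge2$. Finally, in view of \cite{BCDT,CLPZZ}, one may ask whether \eqref{P} has a unique solution on convex domains for every $\lambda$.

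\medskip
Section \ref{s2} contains preliminary facts. Theorem \ref{T1} is proved in Sections \ref{s3} and \ref{s4}, Theorem \ref{T2} in Sections \ref{s5} and \ref{s6}, and Theorem \ref{T3} in Section \ref{s7}. Subsequences are not relabelled.

\section{Preliminaries}\label{s2}

\subsection{Entire solutions}
By \cite[Proposition 2.2]{BJWW}, a solution of $-\Delta Z=[Z]_+^p$ in $\R^2$ with $0<\int[Z]_+^p<\infty$ is a translate of some $w_\kappa^*$. Scaling and the Pohozaev identity for $\phi$ give
\begin{equation}\label{masses}
\max w_\kappa^*=\kappa\phi(0),\quad \int[w_\kappa^*]_+^{p-1}=I_{p-1},\quad\int[w_\kappa^*]_+^{p}=\kappa I_p,\quad \int\frac{[w_\kappa^*]_+^{p+1}}{p+1}=\frac{(\kappa I_p)^2}{8\pi}.
\end{equation}

\begin{lemma}\label{cpt}
Let $-\Delta Z_n=[Z_n]_+^p$ and $Z_n\le C$ in $B_{R_n}$, with $R_n\to\infty$ and $Z_n(0)\ge\eta>0$. Then a subsequence converges in $C^2_{\rm loc}(\R^2)$ to an entire solution, and along it $\int_{B_1}[Z_n]_+^p\ge c>0$. If $\int[Z_n]_+^p$ is bounded, the limit is a translate of $w_\kappa^*$ with $\kappa\phi(0)\ge\eta$.
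\end{lemma}

\begin{proof}
The functions $C-Z_n$ are nonnegative, bounded at the origin, and have bounded Laplacian. Apply the Harnack inequality, elliptic estimates and the classification above.
\end{proof}

\subsection{A Pohozaev identity}
Let $-\Delta w=\sigma^{-2}[w]_+^p$ near a closed disk $\overline B$. Put $\dd\mu=\sigma^{-2}[w]_+^p\dd x$ and $F=\sigma^{-2}[w]_+^{p+1}/(p+1)$. In $B$ we decompose
\begin{equation}\label{dec}
w=P+h,\qquad P(x)=\frac1{2\pi}\int_B\log\frac1{|x-y|}\dd\mu(y),\qquad\Delta h=0 .
\end{equation}
Note that $\|\nabla P\|_{L^1(B)}\le C_B\,\mu(B)$. For a Lipschitz vector field $X$ with compact support in $B$ we have $\int X\cdot\nabla w\dd\mu=-\int F\dv X$. Inserting \eqref{dec} and symmetrizing the double integral, we get
\begin{equation}\label{poh}
\int F\dv X+\int X\cdot\nabla h\dd\mu=\frac1{4\pi}\iint_{B\times B}\mathcal K_X\dd\mu\dd\mu,\qquad \mathcal K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
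\end{equation}

\subsection{Estimates near the boundary}

\begin{lemma}\label{bdy}
Let $\om$ be a bounded $C^{2,\beta}$ domain. There are $c,C,d_1>0$ and a compact set $K_0\subset\om$ of positive measure, depending only on $\om$, with the following property. Let $f\ge0$ be nondecreasing and locally Lipschitz, let $u>0$ solve $-\Delta u=f(u)$ with $u=0$ on $\p\om$, and put $M=\int_\om f(u)$. Then $u\ge cM$ on $K_0$, and $|\nabla u|\le CM$ where $\dist(\cdot,\p\om)<d_1$.
\end{lemma}

\begin{proof}
We use the boundary estimate of \cite{FLN}: there are $d_1,c_1>0$, depending only on $\om$, such that
\[
|\{u\ge u(x)\}|\ge c_1\qquad\text{whenever }\dist(x,\p\om)<2d_1 .
\]
It is obtained by inverting in a small exterior tangent disk, which makes the boundary uniformly convex near the point of tangency. In the plane the inversion only multiplies $f$ by a weight which increases towards the center of that disk. Since $f\ge0$, moving planes \cite{GNN} then give monotonicity in a fixed cone of directions.

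As $f$ is nondecreasing, it follows that $f(u)\le M/c_1$ where $\dist(\cdot,\p\om)<2d_1$. The gradient bound now follows from $|\nabla_xG(x,y)|\le C/|x-y|$. Take $K_0=\{\dist(\cdot,\p\om)\ge d_2\}$ with $d_2\le d_1$ so small that $|K_0|>0$ and $|\om\setminus K_0|\le c_1/2$. Then $\int_{K_0}f(u)\ge M/2$, and $G$ has a positive lower bound on $K_0\times K_0$.
\end{proof}

\section{Interior estimates and the macroscopic limit}\label{s3}

In this section and the next, $v_n$ solves \eqref{eq} and no boundary condition is imposed. Put
\[
w_n=\theta_n(v_n-1),\qquad \dd\mu_n=s_n^{-2}[w_n]_+^p\dd x,\qquad F_n=\frac{s_n^{-2}[w_n]_+^{p+1}}{p+1}.
\]
Then $-\Delta w_n=\mu_n$ and $\mu_n(\om)=\theta_nM_n$.

\begin{lemma}\label{sup}
For every compact $K\subset\om$ we have $\sup_Kw_n\le C_K$. In particular $F_n\dd x\le C_K\dd\mu_n$ on $K$.
\end{lemma}

\begin{proof}
Suppose $x_n\in K$ and $w_n(x_n)\to\infty$. Fix $d>0$ with $3d<\dist(K,\p\om)$, and let $y_n$ maximize $(d-|x-x_n|)^{\frac2{p-1}}w_n(x)$ on $\overline B_d(x_n)$. Put
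\[
b_n=w_n(y_n)\to\infty,\qquad d_n=d-|y_n-x_n|,\qquad \rho_n=s_nb_n^{-\frac{p-1}2}\le s_n .
\]
Then $d_n/\rho_n\to\infty$, and $w_n\le2^{\frac2{p-1}}b_n$ in $B_{d_n/2}(y_n)$. Lemma \ref{cpt}, applied to $w_n(y_n+\rho_n\cdot)/b_n$, gives $\mu_n(B_{\rho_n}(y_n))\ge cb_n$. Since $v_n\ge0$, Green's formula in $B_d(y_n)$ yields
\[
\theta_n+b_n=\theta_nv_n(y_n)\ge\frac1{2\pi}\int_{B_d(y_n)}\log\frac d{|y-y_n|}\dd\mu_n\ge cb_n\theta_n .
\]
This is impossible, because both $b_n$ and $\theta_n$ diverge.
\end{proof}

To treat Theorems \ref{T1} and \ref{T2} together, we fix numbers $\Lambda_n$ such that
\begin{equation}\label{adm}
c\le\Lambda_n\le C\theta_n,\qquad U_n:=\theta_nv_n/\Lambda_n\ \text{ is bounded in }L^1_{\rm loc}(\om).
\end{equation}
By Lemma \ref{sup}, the choice $\Lambda_n=\theta_n$ is always allowed. Testing with a cutoff gives $\mu_n(K)\le C_K\Lambda_n$. By \eqref{dec}, $U_n$ is then precompact in $W^{1,q}_{\rm loc}$ for $q<2$, and $\|\nabla w_n\|_{L^1(K)}\le C_K\Lambda_n$.

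Let $Sf(z)=-\frac1\pi\,{\rm p.v.}\int f(y)(z-y)^{-2}\dd y$ be the Beurling transform, so that $\bar\p Sf=\p f$. It is of weak type $(1,1)$ \cite{St}, and hence
\begin{equation}\label{kol}
\int_E|Sf|^{1/2}\le C|E|^{1/2}\|f\|_{L^1}^{1/2}\qquad\text{for every measurable set }E .
\end{equation}

\begin{proposition}\label{morrey}
For every compact $K\subset\om$ there are $d,C>0$ such that
\begin{equation}\label{mor}
\mu_n(B_r(x))+\frac1r\int_{B_r(x)}|\nabla w_n|\le C(1+\Lambda_nr)\qquad\text{for all }x\in K,\ 0<r\le d .
\end{equation}
\end{proposition}

\begin{proof}
Take $d$ with $5d<\dist(K,\p\om)$ and fix $x\in K$. All disks are centered at $x$. Put $B=B_{4d}$ and $f_n=F_n1_B$. Since
\[
\bar\p\big((\p w_n)^2\big)=\tfrac12\p w_n\,\Delta w_n=-\tfrac12\p F_n,
\]
the function
\begin{equation}\label{hopf}
Q_n=(\p w_n)^2+\tfrac12Sf_n
\end{equation}
is holomorphic in $B$. We have $\|f_n\|_{L^1}\le C\Lambda_n$, so \eqref{kol} gives $\int_B|Q_n|^{1/2}\le C\Lambda_n$. As $|Q_n|^{1/2}$ is subharmonic,
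\begin{equation}\label{Qb}
|Q_n|\le C\Lambda_n^2\qquad\text{and}\qquad|\nabla w_n|\le C\Lambda_n+C|Sf_n|^{1/2}\qquad\text{a.e. in }B_{3d}.
\end{equation}
Define the finite number
\[
A=\sup_{r>0}\frac{\mu_n(B_r\cap B)}{1+\Lambda_nr}.
\]
For $r\le2d$ write $f_n=f'+f''$, where $f'=f_n1_{B_{2r}}$. By Lemma \ref{sup}, $\|f'\|_{L^1}\le CA(1+\Lambda_nr)$, while in $B_r$
\[
|Sf''|\le C\sum_{j\ge1}(2^jr)^{-2}A(1+2^{j+1}\Lambda_nr)\le CAr^{-2}(1+\Lambda_nr).
\]
By \eqref{kol} and \eqref{Qb},
\[
\frac1r\int_{B_r}|\nabla w_n|\le C\Lambda_nr+C\sqrt{A(1+\Lambda_nr)}\le C(1+\sqrt A)(1+\Lambda_nr).
\]
Testing $-\Delta w_n=\mu_n$ with a cutoff supported in $B_r$ gives the same bound for $\mu_n(B_{r/2})$. For $r\ge d$ we simply use $\mu_n(B)\le C\Lambda_n\le C\Lambda_nr$. Altogether $A\le C(1+\sqrt A)$. Hence $A\le C$, and \eqref{mor} follows.
\end{proof}

\begin{proposition}\label{macro}
If $\Lambda_n\to\infty$ and $U_n\to U$ in $W^{1,1}_{\rm loc}(\om)$, then $U$ is a stationary potential.
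\end{proposition}

\begin{proof}
Divide \eqref{hopf} by $\Lambda_n^2$. The functions $Q_n/\Lambda_n^2$ form a normal family by \eqref{Qb}, and $Sf_n/\Lambda_n^2\to0$ in measure by \eqref{kol}. So $(\p U)^2$ agrees a.e. with a holomorphic function $Q$. In particular the superharmonic function $U$ is locally Lipschitz. If $Q\equiv0$, then $U$ is constant, so assume $Q\not\equiv0$.

Near a point where $Q\ne0$, use a holomorphic coordinate $\zeta=\xi+i\eta$ with $(\zeta')^2=4Q$. Then $(\p_\zeta U)^2=1/4$, that is, $U_\eta=0$ and $U_\xi=\pm1$ a.e. On a convex set in the $\zeta$-plane, $U$ is therefore a concave function of $\xi$ with slopes $\pm1$. It is either affine, or equal to ${\rm const}-|\xi-\xi_0|$. In the second case $-\Delta U$ is the measure $2|\mathrm d\zeta|=4|Q|^{1/2}|\mathrm dz|$ on the line $\{\xi=\xi_0\}$.

Near a zero of order $j$ we can write $\zeta=\omega^{(j+2)/2}$, where $\omega$ is a local coordinate. The $j+2$ rays $\{\operatorname{Re}\zeta=0\}$ cut a small disk $\{|\omega|<\delta\}$ into sectors, and $\zeta$ maps each sector onto a half disk. Each open sector contains at most one line of $\Gamma_U$, and contains none after $\delta$ is decreased. By the previous paragraph, $\Gamma_U$ meets each open ray in a set which is both open and closed in it. Finally $\Delta U$ has no atom, since $U$ is Lipschitz. So near the zero, $\Gamma_U$ is a union of some of the rays.
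\end{proof}

\section{Blow up analysis along plasma points}\label{s4}

Taking $\Lambda_n=\theta_n$ above, we may assume that $v_n\to V$ in $W^{1,q}_{\rm loc}$, where $V$ is a stationary potential and $0\le V\le1$. From now on $\Lambda_n$ is again any sequence satisfying \eqref{adm}.

\subsection{One spike at a time}

\begin{proposition}\label{one}
Let $x_n\to x^*\in\om$ with $w_n(x_n)\ge0$, and put $\kappa=1-V(x^*)$. If $\kappa=0$, then $w_n(x_n)\to0$. If $\kappa>0$, then along a subsequence there are $\delta>0$ and a spike $x_n'=x_n+O(s_n)$ of weight $\kappa$ whose core is $\om_{n,+}\cap B_{\delta/\Lambda_n}(x_n')$.
\end{proposition}

\begin{proof}
Let $d$ be given by Proposition \ref{morrey} for a compact neighborhood of $x^*$. Put $\ell_n=c_0/\Lambda_n$, with $c_0>0$ so small that $\ell_n\le d$.

Let $\bar v_n(r)$ be the mean of $v_n$ on $\p B_r(x_n)$. Then $\bar v_n'(r)=-\mu_n(B_r(x_n))/(2\pi r\theta_n)$. For fixed $r\le d$, \eqref{mor} and \eqref{adm} give
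\[
|\bar v_n(\ell_n)-\bar v_n(r)|\le\frac C{\theta_n}\Big(\Big|\log\frac r{\ell_n}\Big|+1+\Lambda_nr\Big)\le Cr+o(1).
\]
By convergence in $W^{1,1}_{\rm loc}$, $\bar v_n(r)$ tends to the mean of $V$ on $\p B_r(x^*)$. Since $V$ is continuous, we conclude that $\bar v_n(\ell_n)\to V(x^*)$.

On $B_1$ define $W_n(y)=w_n(x_n+\ell_ny)$, and put
\[
\sigma_n=\frac{s_n}{\ell_n},\qquad \dd\nu_n=\sigma_n^{-2}[W_n]_+^p\dd y,\qquad\widetilde F_n=\frac{\sigma_n^{-2}[W_n]_+^{p+1}}{p+1},\qquad L_n=\frac1{2\pi}\log\frac1{\sigma_n}=(1+o(1))\frac{\theta_n}{I_p}.
\]
Then $-\Delta W_n=\nu_n$ and $W_n\le C$, and by \eqref{mor} we have $\nu_n(B_1)+\|\nabla W_n\|_{L^1(B_1)}\le C$. Write $W_n=P_n+h_n$ as in \eqref{dec}, with $B=B_1$. The gradient of the harmonic function $h_n$ is bounded in $L^1(B_1)$, and $P_n$ has mean zero on $\p B_1$. Therefore
\begin{equation}\label{hn}
|\nabla h_n|\le C\ \text{ in }B_{1/2},\qquad h_n(0)=\theta_n(\bar v_n(\ell_n)-1)=-(\kappa I_p+o(1))L_n .
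\end{equation}
Pass to a subsequence with $\nu_n\rightharpoonup\nu$, and let $a=\nu(\{0\})$.

\smallskip
\emph{Step 1: $a\ge\kappa I_p$.} The density of $\nu_n$ is at most $C\sigma_n^{-2}$, so
\begin{equation}\label{near}
\int_{B_1}\log^+\frac{\sigma_n}{|y-y'|}\dd\nu_n(y')\le C\qquad\text{for all }y .
\end{equation}
Hence $P_n(y)\le\nu_n(B_\delta(y))L_n+C_\delta$ for each small $\delta>0$, and so
\begin{equation}\label{up}
P_n(y_n)\le(a+o(1))L_n\qquad\text{whenever }y_n\to0 .
\end{equation}
Since $W_n(0)\ge0$, \eqref{hn} and \eqref{up} give $a\ge\kappa I_p$.

If $a=0$, then $\kappa=0$. Also $W_n(0)\to0$, since otherwise Lemma \ref{cpt} would give $\nu_n(B_{\sigma_n})\ge c$ along a subsequence. It remains to show that, if $a>0$, then $a=\kappa I_p$ and the second conclusion of the proposition holds.

\smallskip
\emph{Step 2: the Pohozaev identity.} Let $\delta<1/16$. Apply \eqref{poh} with $X(y)=y\chi(|y|/\delta)$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $|X|\le2\delta$, and $|\mathcal K_X|+|\dv X|\le C$ independently of $\delta$. Moreover $\mathcal K_X=1$ on $B_\delta\times B_\delta$, and $|\mathcal K_X|\le4\sqrt\delta$ if one of the two points is outside $B_{\sqrt\delta}$. Using \eqref{hn} and $\widetilde F_n\dd y\le C\dd\nu_n$, we obtain
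\[
\Big|\int_{B_\delta}\widetilde F_n-\frac{\nu_n(B_\delta)^2}{8\pi}\Big|\le C\nu_n(B_{\sqrt\delta}\setminus B_\delta)+C\sqrt\delta .
\]
The right side tends to zero if we let first $n\to\infty$ and then $\delta\to0$. A diagonal argument gives $\delta_n\to0$ such that
\begin{equation}\label{diag}
\frac{\delta_n}{\sigma_n}\to\infty,\qquad\nu_n(B_{3\delta_n})\to a,\qquad\int_{B_{\delta_n}}\widetilde F_n\to\frac{a^2}{8\pi}.
\end{equation}

\smallskip
\emph{Step 3: a single profile carries the mass $a$.} Let $y_n$ maximize $W_n$ on $\overline B_{2\delta_n}$, and assume $W_n(y_n)\to b$. Since $\widetilde F_n\dd y=[W_n]_+\dd\nu_n/(p+1)$, \eqref{diag} forces $b>0$. By Lemma \ref{cpt}, $W_n(y_n+\sigma_n\cdot)$ converges to a translate of some $w^*_{\kappa_0}$, with $\kappa_0\phi(0)\ge b$ and $\kappa_0I_p\le a$.

Fix $\eta\in(0,b)$. Passing to subsequences, select sequences $y_n^1,y_n^2,\ldots\in B_{\delta_n}$ with $W_n(y_n^j)\ge\eta$ and $|y_n^i-y_n^j|/\sigma_n\to\infty$ for $i\ne j$, for as long as this is possible. By Lemma \ref{cpt}, each of them produces a profile $w^*_{\kappa_j}$ with $\eta\le\kappa_j\phi(0)\le b$. In particular $\kappa_j\le\kappa_0$. Also $I_p\sum_j\kappa_j\le a$, so the selection stops. When it does, there is $R$ such that $W_n<\eta$ in $B_{\delta_n}\setminus\bigcup_jB_{R\sigma_n}(y_n^j)$ for large $n$. By \eqref{masses} and \eqref{diag},
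\[
\frac{a^2}{8\pi}\le\sum_j\frac{(\kappa_jI_p)^2}{8\pi}+\frac{\eta a}{p+1}\le\frac{\kappa_0I_p\,a}{8\pi}+\frac{\eta a}{p+1}.
\]
As $\eta$ is arbitrary, $\kappa_0I_p=a$. After moving $y_n$ by $O(\sigma_n)$, we may assume that it is a local maximum point and that $W_n(y_n+\sigma_n\cdot)\to w^*_{\kappa_0}$.

\smallskip
\emph{Step 4: $\kappa_0=\kappa$.} Fix $R_0>\kappa_0^{-\frac{p-1}2}$ and put $D_n=B_{R_0\sigma_n}(y_n)$. Then $\nu_n(D_n)\to a$, so $P_n(y_n)\ge(a-o(1))L_n$. Together with \eqref{up} this gives $P_n(y_n)=(a+o(1))L_n$. Since $W_n(y_n)$ is bounded, \eqref{hn} yields $a=\kappa I_p$.

\smallskip
\emph{Step 5: there is no other plasma nearby.} Fix $\delta<1/4$ with $\nu(\overline B_{2\delta})<5a/4$. For large $n$ we have $\nu_n(D_n)\ge3a/4$ and $\nu_n(B_{2\delta}\setminus D_n)\le a/2$. Let $y\in B_\delta$ with $r:=|y-y_n|/\sigma_n\ge2R_0$. By \eqref{hn},
\[
2\pi\big(W_n(y)-W_n(y_n)\big)\le C_\delta+\int_{B_{2\delta}}\log\frac{|y'-y_n|}{|y'-y|}\dd\nu_n(y').
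\]
On $D_n$ the integrand is at most $\log(2R_0/r)\le0$. Elsewhere it is at most $\log(1+r)+\log^+(\sigma_n/|y'-y|)$. By \eqref{near},
\[
2\pi W_n(y)\le C+\frac{3a}4\log\frac{2R_0}r+\frac a2\log(1+r).
\]
So there is $R$, independent of $n$, such that $W_n<0$ in $B_\delta\setminus B_{R\sigma_n}(y_n)$. In particular $|y_n|\le R\sigma_n$. Inside $B_{R\sigma_n}(y_n)$, the $C^2$ convergence to $w_\kappa^*$ shows that $\{W_n>0\}$ is connected. We conclude by taking $x_n'=x_n+\ell_ny_n$ and replacing $\delta$ by $c_0\delta/2$.
\end{proof}

\subsection{Location of the plasma}

\begin{proposition}\label{loc}
Assume that $\Lambda_n\to\infty$ and $U_n\to U$ in $W^{1,1}_{\rm loc}(\om)$. If $x_n\to x^*\in\om$ and $w_n(x_n)\ge0$, then $x^*\in\Gamma_U\cup\{Q_U=0\}$.
\end{proposition}

\begin{proof}
Suppose not. Then $U$ is harmonic near $x^*$, and $\p_eU(x^*)>0$ for some unit vector $e$. Since $V$ is a nonnegative multiple of $U$ and $V\le1$, we have $V(x^*)<1$. By Proposition \ref{one}, there is $c>0$ such that, along a subsequence, $\mu_n(B_r(x^*))\ge c$ for each fixed $r>0$ and large $n$. We will contradict this.

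Center all disks at $x^*$. Choose $r$ so small that $\overline B_{2r}\subset\om\setminus\Gamma_U$ and $\p_eU>0$ on $\overline B_{2r}$. Put $r_j=(1+2^{-j})r$ and $A_j=\mu_n(B_{r_j})$, so that $A_0=o(\Lambda_n)$. Write $w_n=P_n+h_n$ in $B=B_{2r}$. Then $\nabla h_n/\Lambda_n\to\nabla U$ in $L^1(B)$, hence locally uniformly. Therefore $\p_eh_n\ge c\Lambda_n$ in $B_{r_1}$.

Apply \eqref{poh} with $X=\chi_je$, where $0\le\chi_j\le1$ is supported in $B_{r_{j+1}}$, equals $1$ on $B_{r_{j+2}}$, and $|\nabla\chi_j|\le C2^j$. The kernel vanishes unless one of the two points, say $x$, lies in $B_{r_{j+1}}$. In that case $|\mathcal K_X(x,y)|\le C2^j$ for $y\in B_{r_j}$, and $|\mathcal K_X(x,y)|\le|x-y|^{-1}\le C2^i$ for $y\in B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$. Using Lemma \ref{sup} for the term containing $F_n$, we get
\[
A_{j+2}\le\frac{C_1}{\Lambda_n}\Big(2^j+\sum_{i=0}^j2^iA_i\Big)A_{j+1},
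\]
with $C_1$ independent of $j$ and $n$.

Let $J$ be the largest integer with $2^J\le\Lambda_n/(8C_1)$. We claim that, for large $n$, $A_j\le4^{1-j}A_0$ for all $j\le J+2$. This is clear for $j=0,1$. If it holds up to $j+1$, where $j\le J$, then the sum above is at most $8A_0=o(\Lambda_n)$, and so $A_{j+2}\le A_{j+1}/4$. The claim follows. Hence $\mu_n(B_r)\le A_J\le CA_0/\Lambda_n^2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{sup} and Propositions \ref{macro}, \ref{one} and \ref{loc} with $\Lambda_n=\theta_n$.
\end{proof}

\section{The proof of Theorem \ref{T2}: the two alternatives}\label{s5}

Let $v_n$ be as in Theorem \ref{T2}. By the maximum principle, $v_n>0$ and $\om_{n,+}\neq\emptyset$. Put $m_n=\theta_nM_n=\mu_n(\om)$.

\smallskip
\emph{A priori bounds.} Lemma \ref{bdy} gives $|K_0|[cM_n-1]_+^p\le\eps_n^2M_n$, so $M_n\le C$. The same lemma then shows that $v_n<1$ in a fixed neighborhood of $\p\om$. Thus $\om_{n,+}$ stays in a compact set, and $w_n\le C$ in $\om$ by Lemma \ref{sup}. At a point $x\in\om_{n,+}$, arguing as in \eqref{near},
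\[
\theta_n\le\int G(x,y)\dd\mu_n(y)\le m_n\Big(\frac1{2\pi}\log\frac1{s_n}+C\Big)+C .
\]
Hence $m_n\ge I_p-o(1)$. Since $\|v_n\|_{L^1}\le CM_n$, condition \eqref{adm} holds with $\Lambda_n=m_n$ and $U_n=v_n/M_n$.

\smallskip
\emph{The case $M_n\to0$.} Here $V=0$. Choose any component of $\om_{n,+}$ for each $n$. By Proposition \ref{one}, along a subsequence it is the core of a spike of weight $1$, at distance at least $\delta/m_n$ from all the other components. Since the choice was arbitrary, an argument by contradiction shows that $\delta$ and the convergence to $w^*$ are uniform over the components. Their number $N_n$ is therefore finite, and by \eqref{masses}
\begin{equation}\label{count}
m_n=(1+o(1))N_nI_p,\qquad\eps_n^{-2}\int_\om[v_n-1]_+^{p-1}=(1+o(1))N_nI_{p-1}.
\end{equation}
This proves the last assertion in (B).

\smallskip
\emph{The case of bounded $m_n$.} Now $M_n\to0$, so we may assume $N_n=N$. The spikes are at mutual distances at least $c$, and so they converge to distinct points $a_j\in\om$. Thus $\mu_n\rightharpoonup I_p\sum_j\delta_{a_j}$, and Green's formula gives the limit of $\theta_nv_n$.

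Apply \eqref{poh} in a small disk around $a_j$, with $X$ constant near $a_j$. The terms containing $F_n$ and $\mathcal K_X$ vanish, so $\int\nabla h_n\dd\mu_n=0$ over this disk. In the limit,
\[
\nabla_xH(a_j,a_j)+\sum_{i\ne j}\nabla_xG(a_j,a_i)=0,
\]
which says that $\nabla_{q_j}\mathcal H_N(a_1,\dots,a_N)=0$. Together with \eqref{count}, this proves (A).

\smallskip
\emph{The case $m_n\to\infty$.} Since $w_n\le C$,
\[
\eps_n^{-2}\int_\om[v_n-1]_+^{p-1}=s_n^{-2}\int_\om[w_n]_+^{p-1}\ge m_n/C\to\infty .
\]
Along a subsequence, $\mu_n/m_n$ converges weakly to a probability measure with compact support in $\om$, and $U_n$ converges in $W_0^{1,q}$ to its Green potential $U$. By Proposition \ref{macro}, $U$ is a stationary potential. Every point of $\Gamma_U$ is a limit of plasma points by weak convergence, and Proposition \ref{loc} locates all such limits.

Near $\p\om$ the function $U$ is harmonic and $C^1$ up to the boundary. By the Hopf lemma, $\nabla U=-|\nabla U|\,\mathbf n\ne0$ on $\p\om$, where $\mathbf n$ is the outer unit normal, regarded as a complex number. So $Q_U=|Q_U|\,\overline{\mathbf n}^{\,2}\neq0$ on $\p\om$. The winding number of $\mathbf n$ along the oriented boundary is $1-g$. By the argument principle, $Q_U$ has $2g-2$ zeros in $\om$. In particular $g\ge1$.

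It only remains to show that (B) occurs whenever $g\ge1$.

\section{Solutions in multiply connected domains}\label{s6}

We now write $\theta=\theta(\eps)$. Critical points in $H^1_0(\om)$ of
\[
E(v)=\frac12\int_\om|\nabla v|^2-\frac{J(v)}{p+1},\qquad J(v)=\eps^{-2}\int_\om[v-1]_+^{p+1},
\]
solve the Dirichlet problem. The nonlinearity is subcritical and satisfies the Ambrosetti--Rabinowitz condition, so $E$ satisfies the Palais--Smale condition.

\subsection{End of the proof of Theorem \ref{T2}}
By a diagonal argument, it is enough to prove the following proposition. Solutions with many spikes were obtained by finite dimensional reduction in \cite{CPY,Liu}. We give a direct proof based on the barycenter method \cite{BC,DM} and on moment constraints as in \cite{CH}.

\begin{proposition}
Let $g\ge1$ and $k\ge1$. For all small $\eps$ there is a solution of the Dirichlet problem with $\theta\eps^{-2}\int_\om[v-1]_+^p\ge kI_p$.
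\end{proposition}

\begin{proof}
Let $\gamma:\mathbb S^1\to\om$ be a positively oriented Jordan curve around a point $z_0\notin\overline\om$. The map $(x-z_0)/|x-z_0|$ has degree one on $\gamma$. Multiplying it by $e^{i\chi}$, with a suitable continuous $\chi$ on $\overline\om$, we obtain a continuous map $\Theta:\overline\om\to\mathbb S^1$ with $\Theta\circ\gamma={\rm id}$. For a measure $\nu$ on $\overline\om$ put
\[
\Phi(\nu)=\int(\Theta,\Theta^2,\dots,\Theta^k)\dd\nu\in\mathbb C^k .
\]
There is $\delta\in(0,\dist(\gamma,\p\om))$ with the following property:
\begin{equation}\label{star}
\Phi(\nu)\ne0\ \text{ for every nonzero }\nu\ge0\text{ concentrated within distance }\delta\text{ of at most }k\text{ points of }\overline\om .
\end{equation}
Indeed, call the points $b_i$ and let $T(z)=\prod_i|z-\Theta(b_i)|^2$. On $\mathbb S^1$ this is a trigonometric polynomial of degree at most $k$, with constant term at least $1$. If $\Phi(\nu)=0$, then $\int T(\Theta)\dd\nu\ge\nu(\overline\om)$. But $T(\Theta)<1$ near the points $b_i$ if $\delta$ is small.

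Put $\nu_v=\eps^{-2}[v-1]_+^{p+1}\dd x$ and $\mathcal L=\{v\in H_0^1:\ J(v)=\theta^{-2},\ \Phi(\nu_v)=0\}$.

\smallskip
\emph{Step 1: $\inf_{\mathcal L}E\ge(k+1-o(1))I_p/(2\theta)$.} It suffices to consider $v=v_\eps\in\mathcal L$ with $\theta\|\nabla v\|_2^2$ bounded; we extend $v$ by zero. Along a subsequence, the probability measures $\theta^2\nu_v$ converge to a measure $\nu$ with $\Phi(\nu)=0$. By \eqref{star}, $\supp\nu$ contains $k+1$ points. Take disjoint disks $B_{2r}$ centered at these points, and consider one of them.

We have $\int_{B_r}[v-1]_+^{p+1}\ge c\eps^2\theta^{-2}$, and $v$ is bounded in every $L^q$. By H\"older's inequality, the set $\{v>1\}\cap B_r$ has area at least $\eps^{2+o(1)}$. Since $v\to0$ in $H^1$, there are radii $r'\in(r,2r)$ and numbers $\eta=o(1)$ with $v\le\eta$ on $\p B_{r'}$. Schwarz symmetrization of $[v-\eta]_+$ in $B_{r'}$ gives
\[
\int_{B_{2r}}|\nabla v|^2\ge\frac{4\pi(1-\eta)^2}{(2+o(1))\log(1/\eps)}=(1-o(1))\frac{I_p}\theta .
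\]
Summing over the $k+1$ disks and using $J(v)=o(1/\theta)$, we obtain the claim.

\smallskip
\emph{Step 2: test functions.} Let $D\subset\mathbb C^k$ be the convex hull of $\{(z,\dots,z^k):|z|=1\}$. It is a compact convex neighborhood of $0$. Each $\xi\in\p D$ is the moment vector of a probability measure on $\mathbb S^1$. A supporting hyperplane at $\xi$ gives a nonzero, nonnegative trigonometric polynomial of degree at most $k$ which vanishes on the support of any such measure. So the support lies in a fixed set of at most $k$ points. The measure is then unique (Vandermonde), and hence depends continuously on $\xi$. Let $\nu^\xi$ be its image under $\gamma$, so that $\Phi(\nu^\xi)=\xi$. Define
\[
u_\xi(x)=\frac1{\log(\delta/\eps)}\left[\log\int\frac{\delta}{\max(|x-y|,\eps)}\dd\nu^\xi(y)\right]_+ .
\]
The map $\xi\mapsto u_\xi$ is continuous from $\p D$ to $H_0^1$. With $\rho(x)=\dist(x,\supp\nu^\xi)$, we have $u_\xi=0$ where $\rho\ge\delta$, and $|\nabla u_\xi|\le1/(\max(\rho,\eps)\log(\delta/\eps))$. Therefore $\|\nabla u_\xi\|_2^2\le(k+o(1))I_p/\theta$.

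On the disk of radius $\eps$ around the heaviest atom, $u_\xi\ge1-o(1)$. So for each fixed $\eta>0$ and small $\eps$, we have $J(tu_\xi)\ge c_\eta t^{p+1}$ and $E(tu_\xi)<0$ for all $t\ge1+\eta$. It follows that
\begin{equation}\label{upper}
\sup_{\xi\in\p D,\ t\ge0}E(tu_\xi)\le(k+o(1))\frac{I_p}{2\theta}.
\end{equation}

\smallskip
\emph{Step 3: linking.} Extend the family to $D$ by $u_{r\xi}=ru_\xi+(1-r)u_*$, with a fixed nonzero $u_*\ge0$ in $H_0^1$. Take $t_0$ so large that $E(t_0u_\xi)<0$ and $J(t_0u_\xi)>\theta^{-2}$ for all $\xi\in D$. Put $\pi_0(\xi,t)=tu_\xi$ on $\mathcal C=D\times[0,t_0]$.

On $\p\mathcal C$ consider the linear homotopy between $\big(\Phi(\nu_{\pi_0}),\,J(\pi_0)-\theta^{-2}\big)$ and $(\xi,\,t-t_0/2)$. Its last component is negative for $t=0$ and positive for $t=t_0$. For $\xi\in\p D$, its first component is $\Phi$ of a convex combination of $\nu_{\pi_0}$ and $\nu^\xi$. By \eqref{star}, this can vanish only at the start of the homotopy and when $J(\pi_0)=0$; the last component is then $-\theta^{-2}$. So the homotopy never vanishes.

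By degree theory, the image of every continuous extension of $\pi_0|_{\p\mathcal C}$ to $\mathcal C$ meets $\mathcal L$. By Step 1, \eqref{upper} and the minimax principle \cite[Theorem 2.9]{Wi}, there is a critical point $v$ with $E(v)\ge(k+1-o(1))I_p/(2\theta)$. Finally
\[
2E(v)\le\int_\om|\nabla v|^2\le(\max v)\,\eps^{-2}\int_\om[v-1]_+^p,
\]
and $\max v=1+o(1)$ by Section \ref{s5}.
\end{proof}

\subsection{Model solutions in an annulus}
Let $\om=\{1<|z|<R\}$ and $M^*=8\pi/\log R$. In case (B), $z^2Q_U$ is holomorphic, and real and positive on $\p\om$, so it is a positive constant. Hence $U$ is radial, and concave in $\log|z|$ with two opposite slopes. Since $-\Delta U$ has mass one,
\[
U=\frac1{4\pi}\min\Big\{\log|z|,\ \log\frac R{|z|}\Big\},\qquad\Gamma_U=\{|z|=\sqrt R\},\qquad U=\frac1{M^*}\ \text{ on }\Gamma_U .
\]
By conformal invariance, this determines $U$ in every doubly connected domain.

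Given integers $k_n\ge1$, let $v_n$ minimize $E$ on the Nehari manifold of the space of functions invariant under rotation by $2\pi/k_n$. By the usual argument, $v_n$ exists, is a solution, and has Morse index one in that space.

\begin{proposition}\label{annulus}
Assume $k_n^ps_n\to0$ and $k_n/\theta_n\to\tau\in[0,\infty]$, and put $\kappa=(1+\tau I_p/M^*)^{-1}$. Then $M_n\to(1-\kappa)M^*$, and $\om_{n,+}$ has exactly $k_n$ components. They are cores of spikes of weight $\kappa$ if $\tau<\infty$, and come from Type II spikes if $\tau=\infty$.
\end{proposition}

\begin{proof}
Let $b_n=w_n(x_n)=\max w_n$ with $x_n\to x^*$, and put $\rho_n=s_nb_n^{-\frac{p-1}2}$. From $c\le m_n\le|\om|s_n^{-2}b_n^p$ we get $\rho_n\le Cs_n^{1/p}$, so $k_n\rho_n\to0$. By Lemma \ref{cpt}, $w_n(x_n+\rho_n\cdot)/b_n$ converges to an entire solution $Z$.

This solution is stable outside a compact set. Otherwise its second variation would be negative on two test functions with disjoint supports, and their rescaled and rotated copies would give $v_n$ index at least two. A solution which is stable outside a compact set has $\int[Z]_+^p<\infty$ \cite[Lemma 3.3]{BJWW2}. Hence $Z=w^*_{1/\phi(0)}$.

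The second variation of $E$ is negative on the restriction of $[v_n-1]_+$ to each orbit of components of $\om_{n,+}$. So there is only one orbit, and it has $k_n$ elements. Thus
\[
M_n=(1+o(1))\frac{k_n}{\theta_n}\,\frac{b_n}{\phi(0)}\,I_p .
\]
Let $M_n\to M_\infty$ along a subsequence. By Theorems \ref{T1} and \ref{T2},
\[
\frac{b_n}{\phi(0)}\to1-V(x^*)=1-\frac{M_\infty}{M^*}.
\]
These two relations give $1-M_\infty/M^*=\kappa$. If $\tau=\infty$, then $b_n\to0$ and $\rho_n\to0$, which is the Type II case.
\end{proof}

\section{The proof of Theorem \ref{T3}}\label{s7}

Apply Lemma \ref{bdy} with $f(t)=[\alpha_n+\lambda_nt]_+^p$ and $M=1$. We get $\psi_n\ge c$ on $K_0$, so $|K_0|[\alpha_n+c\lambda_n]_+^p\le1$ and $\alpha_n\le C-c\lambda_n$. Hence $\eps_n^2=(|\alpha_n|^{p-1}\lambda_n)^{-1}\to0$, and Theorem \ref{T2} applies. We have
\[
M_n=\frac{\lambda_n}{|\alpha_n|},\qquad \frac{v_n}{M_n}=\psi_n,\qquad|\alpha_n|=\frac{\theta_n\lambda_n}{m_n},\qquad s_n=m_n^{\frac{p-1}2}\lambda_n^{-p/2}.
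\]
Since $c\le m_n\le C\log(1/s_n)$, the last identity gives $\theta_n=(1+o(1))\frac{pI_p}{4\pi}\log\lambda_n$. The stated asymptotics follow, because $m_n\to NI_p$ in case (A) and $m_n\to\infty$ in case (B).

If $\om$ is simply connected, (B) is excluded. If $N$ could be arbitrarily large, a diagonal sequence would have $m_n\to\infty$ and would satisfy (B). So $N\le C(\om,p)$.

Let $\om$ be smooth and convex. Then $\mathcal H_N$ has no critical point for $N\ge2$ \cite{GT}, while $\mathcal H_1$ has exactly one critical point $a$, which is nondegenerate \cite{CF2}. Put $\tilde\eps=\lambda^{-p/2}$ and $\tilde\mu=|\alpha|/\lambda$. By what we have proved, for large $\lambda$ every solution of \eqref{P} satisfies
\[
-\tilde\eps^2\Delta\psi=[\psi-\tilde\mu]_+^p,\qquad\psi|_{\p\om}=0,\qquad\tilde\eps^{-2}\int_\om[\psi-\tilde\mu]_+^p=1,
\]
and the set $\{\psi>\tilde\mu\}$ has diameter at most $C\tilde\eps$ and shrinks to $a$, uniformly over all solutions. The local uniqueness theorem of Cao, Yu and Zou \cite{CYZ} states that, if $a$ is a nondegenerate critical point of $\mathcal H_1$ and $\tilde\eps$ is small, there is only one pair $(\psi,\tilde\mu)$ with these properties. Existence is proved in \cite{BB}. \qed

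\end{document}
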